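\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xcolor,tikz-cd,fullpage,hyperref}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\NN{\ZZ_{\geq0}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\Hom{\mathrm{Hom}}
\def\inv{\mathrm{inv}}
\def\SD{\mathsf{SD}}
\def\antipode{\mathtt{S}}
\def\quand{\quad\text{and}\quad}
\def\GP{G\hspace{-0.2mm}P}
\def\GQ{G\hspace{-0.2mm}Q}
\def\JP{J\hspace{-0.2mm}P}
\def\JQ{J\hspace{-0.2mm}Q}
\def\Sym{\mathsf{Sym}}
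\def\QSym{\mathsf{QSym}}
\def\mSym{\mathfrak{m}\Sym}
\def\mQSym{\mathfrak{m}\QSym}
\def\MSym{\mathfrak{M}\Sym}
\def\MPeak{\mathfrak{M}\mathsf{Peak}}
\def\mPi{\mathfrak{m}\Pi\Sym}
\def\mbPi{\mathfrak{m}\bar\Pi\Sym}

\begin{document}
\title{Antipodes and positivity for shifted $K$-theoretic Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give cancellation-free antipode formulas for the $K$-theoretic Schur $P$- and $Q$-functions and their duals. The coefficients count flagged shifted plane partitions. We also show that the conjugate dual $K$-theoretic Schur $P$- and $Q$-functions are Schur positive for all skew shapes. These results prove and extend the three remaining conjectures in Marberg's work on shifted combinatorial Hopf algebras. Finally, we show that these Hopf algebras are isomorphic to their classical counterparts exactly when the deformation parameter is divisible by two.
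\end{abstract}

\section{Introduction}

In \cite{M}, Marberg constructs two diagrams of Hopf algebras over $\ZZ[\beta]$, which contain the squares
\begin{equation}\label{diagram}
\begin{tikzcd}
\MSym_P \arrow[d,dash] & \MPeak_P \arrow[l,twoheadrightarrow]\arrow[d,dash]\\
\mSym_Q \arrow[r,hook] & \mPi
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\MSym_Q \arrow[d,dash] & \MPeak_Q \arrow[l,twoheadrightarrow]\arrow[d,dash]\\
\mSym_P \arrow[r,hook] & \mbPi
\end{tikzcd}
\end{equation}
with dual objects in each column. The algebras $\mSym_P$ and $\mSym_Q$ are the completed spans of the \defn{$K$-theoretic Schur $P$- and $Q$-functions} $\GP_\lambda$ and $\GQ_\lambda$ of Ikeda and Naruse \cite{IN}. The dual functions $gp_\lambda$ and $gq_\lambda$ of Nakagawa and Naruse \cite{NN} are bases of $\MSym_P$ and $\MSym_Q$. The other four objects deform the peak algebra and its dual.

Up to the sign $(-1)^{|\lambda|}$, the antipode sends $\GP_\lambda$, $\GQ_\lambda$, $gp_\lambda$, $gq_\lambda$ to their \defn{conjugates} $\JP_\lambda$, $\JQ_\lambda$, $jp_\lambda$, $jq_\lambda$. These have tableau generating functions \cite{LM1,LM2}, but their expansions in the original bases are left open in \cite{M}.

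That article ends with five positivity conjectures. Marberg \cite{M2} has since proved the first two \cite[Conjs.~4.35 and 4.36]{M}, which concern coproducts. The other three predict that $jp_\lambda$ and $jq_\lambda$ are Schur positive \cite[Conj.~4.39]{M} and that the bases and their conjugates are related by positive expansions \cite[Conjs.~4.42 and 4.43]{M}. We prove stronger forms of all three.

For strict partitions $\lambda\subseteq\nu$, let $\SD_{\nu/\lambda}:=\{(i,j): i\geq 1,\ i+\lambda_i\leq j<i+\nu_i\}$. A \defn{shifted plane partition} of shape $\nu/\lambda$ is a map $T:\SD_{\nu/\lambda}\to\ZZ_{>0}$ that is weakly decreasing in each coordinate. With $T$ ranging over these maps, define
\[
\begin{aligned}
\mathsf p_{\nu/\lambda}&:=\#\{T: T_{ij}\leq i+j-2\text{ for all }(i,j)\},\\
\mathsf q_{\nu/\lambda}&:=\#\{T: T_{ij}\leq i+j-1\text{ for all }(i,j)\text{ and every diagonal entry }T_{ii}\text{ is even}\}.
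\end{aligned}
\]
Our first theorem proves \cite[Conjs.~4.42 and 4.43]{M} and supplies the combinatorial interpretation requested in \cite[Problem~4.44]{M}.

\begin{theorem}\label{thm1}
For all strict partitions $\lambda$ and $\nu$ it holds that
\[
\begin{aligned}
\GP_\lambda&=\sum_{\nu\supseteq\lambda}\mathsf p_{\nu/\lambda}\,\beta^{|\nu/\lambda|}\JP_\nu,
&\qquad jq_\nu&=\sum_{\lambda\subseteq\nu}\mathsf p_{\nu/\lambda}\,\beta^{|\nu/\lambda|}gq_\lambda,\\
\GQ_\lambda&=\sum_{\nu\supseteq\lambda}\mathsf q_{\nu/\lambda}\,\beta^{|\nu/\lambda|}\JQ_\nu,
& jp_\nu&=\sum_{\lambda\subseteq\nu}\mathsf q_{\nu/\lambda}\,\beta^{|\nu/\lambda|}gp_\lambda.
\end{aligned}
\]
\end{theorem}

The unshifted analogue of this result is due to Patrias \cite{Patrias}. When $\nu$ has one part, the formulas on the right follow from \cite[Prop.~4.29]{M}. Related tableaux appear in work of Buch, Chaput, Mihalcea, and Perrin \cite{BCMP} on negative line bundles on cominuscule Richardson varieties.

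Our second theorem applies to arbitrary skew shapes. The case $\lambda=\emptyset$ of part (a) is \cite[Conj.~4.39]{M}.

\begin{theorem}\label{thm2}
Suppose $\lambda\subseteq\nu$ are strict partitions.
\begin{enumerate}
\item[(a)] Both $jp_{\nu/\lambda}$ and $jq_{\nu/\lambda}$ are $\NN[\beta]$-linear combinations of Schur functions.
\item[(b)] They are also $\NN[\beta]$-linear combinations of the functions $gp_\mu$ and $gq_\mu$, respectively.
\end{enumerate}
\end{theorem}

Part (a) is equivalent to the Schur positivity of the generating functions for shifted reverse plane partitions. For unshifted shapes this was shown by Lam and Pylyavskyy \cite{LP} and, in the skew case, by Galashin \cite{Galashin}. At $\beta=0$ it recovers the Schur positivity of Schur $P$-functions \cite{Sagan,Worley}. Our proof is geometric and identifies each Schur coefficient with the dimension of a space of sections.

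Marberg also asks whether the shifted Hopf algebras are isomorphic to their specializations at $\beta=0$ \cite[end of \S4.2]{M}. We answer this over every ring of scalars. Given a commutative ring $R$, an element $b\in R$, and a Hopf algebra $H$ over $\ZZ[\beta]$, let $H_b:=R\otimes_{\ZZ[\beta]}H$, where $\beta$ acts on $R$ as $b$.

\begin{theorem}\label{thm3}
Let $H$ be any of the four Hopf algebras in the top row of \eqref{diagram}. Then $H_b\cong H_0$ as Hopf algebras over $R$ if and only if $b\in 2R$.
\end{theorem}

Thus the answer is negative over $\ZZ[\beta]$ and positive over $\ZZ[\frac12][\beta]$.

Section~\ref{prelim-sect} collects the background that we need. Sections~\ref{antipode-sect}, \ref{pos-sect}, and \ref{iso-sect} prove the three theorems and are independent of each other. Section~\ref{open-sect} records what remains open.

\section{Preliminaries}\label{prelim-sect}

We follow the conventions of \cite{M} but omit the superscript $(\beta)$. Let $[n]:=\{1,\dots,n\}$ and
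\[
x\oplus y:=x+y+\beta xy,\qquad x\ominus y:=\tfrac{x-y}{1+\beta y},\qquad \bar x:=\tfrac{-x}{1+\beta x}.
\]
The \defn{order} of a power series is the least total degree of its terms, with $\beta$ counted as a scalar. A \defn{pseudobasis} is a family in which every element has a unique, possibly infinite, expansion. All results in this section are known.

\subsection{Quasisymmetric functions}\label{qsym-sect}

Let $\mSym\subset\mQSym$ be the rings of symmetric and quasisymmetric power series in $x_1,x_2,\dots$ over $\ZZ[\beta]$. With completed tensor products these are Hopf algebras, whose coproduct, counit, and antipode we denote by $\Delta$, $\epsilon$, and $\antipode$. Morphisms between such objects are assumed to be continuous. We write $\Sym\subset \QSym$ for the usual bounded degree versions over $\ZZ$.

For a power series $s$ in $t$ with no constant term, let $\zeta_s(f):=f(s,0,0,\dots)$. A Hopf algebra morphism into $\mQSym$ is determined by its composition with $\zeta_t$; see \cite{ABS} and \cite[\S2.3]{M}.

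Suppose $w=w_1\cdots w_n$ is a word with no equal adjacent letters. Write $L_w$ for the \defn{multifundamental quasisymmetric function} \cite{LP} indexed by the descent composition of $w$. The distinct functions $L_w$ are a pseudobasis for $\mQSym$. The value $\zeta_t(L_w)$ is $t^n$ if $w$ is increasing and zero otherwise, and
\begin{equation}\label{L-eq}
\Delta(L_w)=\sum_{i=0}^n L_{w_1\cdots w_i}\otimes L_{w_{i+1}\cdots w_n}+\beta\sum_{i=1}^n L_{w_1\cdots w_i}\otimes L_{w_i\cdots w_n}.
\end{equation}
The Hopf subalgebras $\mPi$ and $\mbPi$ have as pseudobases the \defn{multipeak quasisymmetric functions} $K_\alpha$ and $\bar K_\alpha$ of \cite{LM1}, indexed by peak compositions. We use only the following properties, for which see \cite[\S4.1]{M} and \cite[\S3]{Stembridge}.
\begin{enumerate}
\item[(K1)] There is a Hopf algebra morphism $\Theta:\mQSym\to\mQSym$ with $\Theta(L_w)=K_\alpha$, where $\alpha$ records the length and peak set of $w$.
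\item[(K2)] One has $\zeta_t(K_{(n)})=t^n(2+\beta t)$ for $n>0$, and $\zeta_t(K_\alpha)=0$ if $\alpha$ has two or more parts.
\item[(K3)] The $K_\alpha$ and the $\bar K_\alpha$ have the same completed span over $\QQ[\beta]$. Their lowest degree terms are obtained by setting $\beta=0$. After this specialization $\bar K_\alpha=2^{-\ell(\alpha)}K_\alpha$, and the $\bar K_\alpha$ are a homogeneous basis for a direct summand of $\QSym$.
\end{enumerate}
The Hopf algebras $\MPeak_P$ and $\MPeak_Q$ are the duals of $\mPi$ and $\mbPi$.

\subsection{Shifted symmetric functions}

Let $\lambda$ be a strict partition with $r$ parts. The functions $\GP_\lambda$ and $\GQ_\lambda$ vanish in $n<r$ variables. For $n\geq r$ one has
\begin{equation}\label{GP-eq}
\GP_\lambda(x_1,\dots,x_n)=\frac1{(n-r)!}\sum_{w\in S_n}w\Biggl(\prod_{i=1}^r x_i^{\lambda_i}\prod_{i=1}^r\prod_{j=i+1}^n\frac{x_i\oplus x_j}{x_i\ominus x_j}\Biggr),
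\end{equation}
and $\GQ_\lambda$ is obtained by changing $x_i^{\lambda_i}$ to $(2+\beta x_i)x_i^{\lambda_i}$ \cite[Def.~2.1]{IN}. These power series have lowest degree terms $P_\lambda$ and $Q_\lambda$, and have the same completed span over $\QQ[\beta]$. They are also generating functions for shifted set-valued tableaux \cite[Thm.~9.1]{IN}. For a single box this says that
\begin{equation}\label{box-eq}
1+\beta\GP_{(1)}=\prod_i(1+\beta x_i)\quand 1+\beta\GQ_{(1)}=\prod_i(1+\beta x_i)^2.
\end{equation}
The functions $\JP_\lambda$ and $\JQ_\lambda$ enumerate multiset-valued tableaux, with weight $-\beta$ for each extra entry. Since $\sum_{k\geq1}(-\beta)^{k-1}x^k=-\bar x$, we can restate \cite[Prop.~4.30]{M} as
\begin{equation}\label{J-eq}
\JP_\lambda=(-1)^{|\lambda|}\antipode(\GP_\lambda)=(-1)^{|\lambda|}\GP_\lambda(\bar x_1,\bar x_2,\dots),
\end{equation}
and likewise for $\JQ_\lambda$.

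A \defn{shifted reverse plane partition} $T$ is a weakly increasing filling of $\SD_{\nu/\lambda}$ by $1'<1<2'<2<\cdots$. Let $x^T$ be the monomial in which the exponent of $x_i$ is the number of columns containing $i$ plus the number of rows containing $i'$. Then $gq_{\nu/\lambda}:=\sum_T(-\beta)^{|\nu/\lambda|-\deg x^T}x^T$, and $gp_{\nu/\lambda}$ is the same sum over the fillings whose diagonal entries are primed. By \cite[Prop.~4.31]{M} we may define
\[
jp_{\nu/\lambda}:=(-1)^{|\nu/\lambda|}\antipode(gp_{\nu/\lambda})\quand jq_{\nu/\lambda}:=(-1)^{|\nu/\lambda|}\antipode(gq_{\nu/\lambda}).
\]

The dualities for symmetric functions in \eqref{diagram} come from a form with $[gp_\lambda,\GQ_\mu]=[gq_\lambda,\GP_\mu]=\delta_{\lambda\mu}$ \cite[Thm.~4.25]{M}. The antipode is self-adjoint for this form. By \cite[Prop.~4.23]{M} we have
\begin{equation}\label{skew-eq}
[gp_{\nu/\lambda},f]=[gp_\nu,\GQ_\lambda f]\quand [gq_{\nu/\lambda},f]=[gq_\nu,\GP_\lambda f].
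\end{equation}
The map $\Theta$ sends $\mSym$ onto $\mSym_Q$ and sends the stable Grothendieck polynomial $G_{(k)}$ to $\GQ_{(k)}$. If $\langle\cdot,\cdot\rangle$ is the Hall inner product, then \cite[Thm.~4.26]{M} states that
\begin{equation}\label{hall-eq}
[f,\Theta(g)]=\langle f,g\rangle\qquad\text{for $f\in\MSym_P\supset\MSym_Q$ and $g\in\mSym$.}
\end{equation}

The functions $\GP,\GQ,\JP,\JQ$ are homogeneous when $\deg\beta=-1$, and $gp,gq,jp,jq$ are homogeneous when $\deg\beta=1$. Every coefficient in Theorems~\ref{thm1} and \ref{thm2} is therefore an integer times a known power of $\beta$. This lets us compute with $\beta=-1$ in the next two sections.

\section{Antipode formulas}\label{antipode-sect}

We will place $\GP_\lambda$ and $\JP_\lambda$ in a larger family that satisfies a Pascal-type recurrence, and do the same for $\GQ_\lambda$ and $\JQ_\lambda$. Set $\beta=-1$. To treat both cases at once, fix $e\in\{1,2\}$ and define
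\[
u:=\tfrac1{1-t}\quand\theta:=1-u^{-e}\qquad\text{in }\ZZ[[t]].
\]
Write $F_\lambda$ for $\GP_\lambda$ if $e=1$ and for $\GQ_\lambda$ if $e=2$. It suffices to work in $n$ variables for an arbitrary $n$.

\subsection{Symmetrization identities}

For $f_1,\dots,f_r,g\in\ZZ[[t]]$ let
\[
\{f_1,\dots,f_r\mid g\}:=\frac1{(n-r)!}\sum_{w\in S_n}w\Biggl(\prod_{i\leq r}f_i(x_i)\prod_{j>r}g(x_j)\prod_{i=1}^r\prod_{j=i+1}^n\frac{x_i\oplus x_j}{x_i\ominus x_j}\Biggr),
\]
which we interpret as zero if $r>n$. Multiplying this by $\prod_{i<j}(x_i-x_j)$ gives an antisymmetric power series. Hence the expression is a symmetric power series, whose order is at least the sum of the orders of the $f_i$.

\begin{lemma}\label{sym-lem}
The following properties hold:
\begin{enumerate}
\item[(a)] If $f_{i+1}=uf_i$ for some $i\in[r-1]$ then $\{f_1,\dots,f_r\mid g\}=0$.
\item[(b)] One has $\{f_1,\dots,f_r\mid g\}=\{f_1,\dots,f_r\mid u^{-e}g\}+\{f_1,\dots,f_r,\theta g\mid g\}$.
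\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the expression being symmetrized is antisymmetric in $x_i$ and $x_{i+1}$, because $u(x_{i+1})/(x_i\ominus x_{i+1})=1/(x_i-x_{i+1})$.

Part (b) is trivial if $r\geq n$. Otherwise, \eqref{GP-eq} and \eqref{box-eq} in the variables $x_{r+1},\dots,x_n$ give
\[
1=\prod_{j>r}u(x_j)^{-e}+\sum_{k>r}\theta(x_k)\prod_{j>r,\ j\neq k}\frac{x_k\oplus x_j}{x_k\ominus x_j}.
\]
Insert this factor in the definition of $\{f_1,\dots,f_r\mid g\}$. The $n-r$ terms indexed by $k$ have the same symmetrization, and together they contribute $\{f_1,\dots,f_r,\theta g\mid g\}$.
\end{proof}

For a strict partition $\lambda$ with $r$ parts and a sequence $d\in\NN^{r+1}$, define
\[
F_\lambda^d:=\bigl\{\theta t^{\lambda_1-1}u^{d_1},\dots,\theta t^{\lambda_r-1}u^{d_r}\bigm| u^{d_{r+1}}\bigr\}.
\]
This has order at least $|\lambda|$, and $F_\lambda^0=F_\lambda$ by \eqref{GP-eq}.

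\begin{lemma}\label{bar-lem}
One has $(-1)^{|\lambda|}F_\lambda(\bar x_1,\dots,\bar x_n)=F_\lambda^d$, where
\begin{equation}\label{d-eq}
d_i=\lambda_i+2i+e-3\text{ for }i\in[r]\quand d_{r+1}=2r.
\end{equation}
\end{lemma}

\begin{proof}
We have $\bar t=-tu$ and $u(\bar t)=u^{-1}$, so $\theta(\bar t)=-\theta u^e$. Also
\[
\frac{\bar x_i\oplus\bar x_j}{\bar x_i\ominus\bar x_j}=\frac{x_i\oplus x_j}{x_i\ominus x_j}\,u(x_j)^2.
\]
The lemma follows by collecting the powers of each $u(x_j)$ in $F^0_\lambda$.
\end{proof}

\subsection{Flagged plane partitions}

Set $\lambda_{r+1}:=0$. An index $i\in[r+1]$ is \defn{open} if adding one to $\lambda_i$ gives a strict partition. Otherwise $i$ is \defn{closed}, which means that $i>1$ and $\lambda_{i-1}=\lambda_i+1$.

\begin{definition}
A sequence $d\in\NN^{r+1}$ is \defn{admissible} for $\lambda$ if $e$ divides $d_{r+1}$, if $d_i\leq d_{i-1}$ for each open $i>1$, and if $d_i\leq d_{i-1}+1$ for each closed $i$.

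Let $\mathsf{PP}_\lambda^d$ be the set of shifted plane partitions $T$, of any shape $\nu/\lambda$, whose diagonal entries are divisible by $e$ and whose entries in row $i$ are at most $d_i$ for each $i\in[r+1]$. Write $\nu(T):=\nu$.
\end{definition}

The entries of such a $T$ in rows after $r+1$ are automatically at most $d_{r+1}$. In particular, each shape occurs finitely many times.

\begin{proposition}\label{flag-prop}
If $d$ is admissible for $\lambda$ then $F_\lambda^d=\sum_{T\in\mathsf{PP}_\lambda^d}F_{\nu(T)}$.
\end{proposition}

\begin{proof}
Fix $N$. We prove the identity modulo series of order greater than $N$, by decreasing induction on $|\lambda|$ and, for fixed $\lambda$, by increasing induction on $\sum_i d_i$. Both sides vanish if $|\lambda|>N$, and both are $F_\lambda$ if $d=0$.

Assume $M:=\max(d)>0$. Let $i$ be the largest index with $d_i=M$ such that $i$ is open or $d_{i-1}<M$. This exists because the first index with $d_i=M$ qualifies. If $i$ is closed then admissibility gives $d_i=d_{i-1}+1$.

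Form $d^-$ from $d$ by subtracting $1$ from $d_i$ if $i\leq r$, or by subtracting $e$ if $i=r+1$. To see that $d^-$ is admissible, we only need to check the condition at $i+1$ when $i\leq r$. If $i+1$ is open then $d_{i+1}\leq M-1$ by our choice of $i$. If $i+1$ is closed then $d_{i+1}\leq M$ suffices.

When $i$ is open, form $\lambda^+$ by adding one to $\lambda_i$. Set $d^+:=d$ if $i\leq r$ and $d^+:=(d,M)$ if $i=r+1$. Then $d^+$ is admissible for $\lambda^+$, since $i+1$ is the only index that can become open and $d^+_{i+1}\leq M=d^+_i$.

We claim that
\begin{equation}\label{rec-eq}
F_\lambda^d=\begin{cases}F_\lambda^{d^-}+F_{\lambda^+}^{d^+}&\text{if $i$ is open,}\\ F_\lambda^{d^-}&\text{if $i$ is closed.}\end{cases}
\end{equation}
If $i\leq r$ then we substitute $u^M=u^{M-1}+tu^M$ in the $i$th argument, and if $i=r+1$ then we use Lemma~\ref{sym-lem}(b). Either way $F^d_\lambda-F_\lambda^{d^-}$ is a single bracket whose $i$th argument is $\theta t^{\lambda_i}u^M$. This bracket is $F_{\lambda^+}^{d^+}$ when $i$ is open. When $i$ is closed the preceding argument is $\theta t^{\lambda_i}u^{M-1}$, so the bracket vanishes by Lemma~\ref{sym-lem}(a).

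It remains to show that the sums over plane partitions also satisfy \eqref{rec-eq}. Let $c:=(i,i+\lambda_i)$ be the first position of row $i$ outside $\lambda$. It is on the diagonal exactly when $i=r+1$. Therefore $\mathsf{PP}_\lambda^d\setminus\mathsf{PP}_\lambda^{d^-}$ consists of the $T\in\mathsf{PP}_\lambda^d$ that contain the box $c$ with entry $M$.

If $i$ is closed, then such a $T$ would also contain $(i-1,i+\lambda_i)$ with an entry at most $d_{i-1}<M$, which is impossible. If $i$ is open, then deleting $c$ is a bijection from these $T$ to $\mathsf{PP}_{\lambda^+}^{d^+}$ that preserves $\nu(T)$. Indeed, no entry exceeds $M$, and $e$ divides $M$ when $c$ is diagonal, so the entry $M$ can always be restored.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The sequence \eqref{d-eq} is admissible, since $d_{r+1}$ is even and $d_i-d_{i-1}\leq 2-(\lambda_{i-1}-\lambda_i)$ for $2\leq i\leq r+1$.

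Suppose $T$ is a shifted plane partition of shape $\nu/\lambda$ with diagonal entries divisible by $e$. We claim that $T\in\mathsf{PP}_\lambda^d$ if and only if $T_{ij}\leq i+j+e-3$ for all $(i,j)$. Since $T$ decreases while $i+j$ increases, these inequalities only need to be checked at the first boxes of rows $1,\dots,r+1$. In row $i\leq r$ the bound is $d_i$. In row $r+1$ it is $2r+e-1$, which for a multiple of $e$ is equivalent to the bound $2r$.

Now combine \eqref{J-eq}, Lemma~\ref{bar-lem}, and Proposition~\ref{flag-prop}. After restoring $\beta$ we get
\begin{equation}\label{antipode-eq}
\antipode(\GP_\lambda)=\sum_{\nu\supseteq\lambda}(-1)^{|\nu|}\mathsf p_{\nu/\lambda}\,\beta^{|\nu/\lambda|}\GP_\nu
\quand
\antipode(\GQ_\lambda)=\sum_{\nu\supseteq\lambda}(-1)^{|\nu|}\mathsf q_{\nu/\lambda}\,\beta^{|\nu/\lambda|}\GQ_\nu.
\end{equation}
Applying the involution $\antipode$ gives the expansions of $\GP_\lambda$ and $\GQ_\lambda$. The other two follow from $[jq_\nu,\GP_\lambda]=(-1)^{|\nu|}[gq_\nu,\antipode(\GP_\lambda)]$ and its analogue for $jp_\nu$.
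\end{proof}

\begin{example}\label{ex}
We have $gp_{(1)}=s_1$, $gp_{(2)}=s_2+s_{11}-\beta s_1$, and $gp_{(2,1)}=s_{21}-\beta s_2$. Likewise $gq_{(1)}=2s_1$, $gq_{(2)}=2s_2+2s_{11}-\beta s_1$, and $gq_{(2,1)}=4s_{21}-4\beta s_2$. Theorem~\ref{thm1} gives
\[
\begin{aligned}
jp_{(2,1)}&=gp_{(2,1)}+\beta\, gp_{(2)}+\beta^2gp_{(1)}=s_{21}+\beta s_{11},\\
jq_{(2,1)}&=gq_{(2,1)}+2\beta\, gq_{(2)}+\beta^2gq_{(1)}=4s_{21}+4\beta s_{11}.
\end{aligned}
\]
\end{example}

\section{Positivity properties}\label{pos-sect}

The cancellation in this example shows that Schur positivity is not a formal consequence of Theorem~\ref{thm1}. We will instead write each coefficient as an Euler characteristic and prove that the higher cohomology vanishes.

\subsection{Isotropic Grassmannians}

Fix $n\geq2$. Let $V$ be a complex symplectic space of dimension $2n$ or a complex orthogonal space of dimension $2n+1$. Let $X$ be the variety of $n$-dimensional isotropic subspaces of $V$, with tautological subbundle $\cE$. For each strict partition with $\lambda_1\leq n$ there is a Schubert variety $X_\lambda$ of dimension $|\lambda|$ and an opposite Schubert variety $X^\lambda$ of codimension $|\lambda|$. The classes $\cO^\lambda:=[\cO_{X^\lambda}]$ are a $\ZZ$-basis of $K(X)$. Set $\cO^\lambda:=0$ if $\lambda_1>n$.

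By \cite[Cor.~8.1]{IN} there is a ring homomorphism $\psi$ with values in $K(X)$ and with $\psi(\beta)=-1$, as follows. In the symplectic case it is defined on $\mSym_Q$ and $\psi(\GQ_\lambda)=\cO^\lambda$. In the orthogonal case it is defined on $\mSym_P$ and $\psi(\GP_\lambda)=\cO^\lambda$.

Let $\pi:Y\to X$ be the bundle of complete flags $0=\cE_0\subset\cE_1\subset\dots\subset\cE_n=\pi^*\cE$. Then $Y$ is the full flag variety of $\mathrm{Sp}(V)$ or $\mathrm{Spin}(V)$, and we view $K(X)$ as a subring of $K(Y)$. Define
\[
\cL_i:=(\cE_i/\cE_{i-1})^*,\qquad y_i:=[\cL_i],\qquad \xi_i:=1-y_i^{-1},\qquad\text{so that }\bar\xi_i=1-y_i.
\]
The $\xi_i$ are nilpotent, so each $f\in\mSym$ has a value $f(\xi)\in K(X)$ at $\beta=-1$. Write $z\mapsto z^*$ for the involution of $K$-theory that dualizes vector bundles.

\begin{lemma}\label{psi-lem}
One has $\psi(\Theta(s_{\mu^\top}))=s_\mu(y_1-1,\dots,y_n-1)$ for every partition $\mu$. Moreover, $\psi(\antipode(f))=\psi(f)^*$ for all $f$ in the domain of $\psi$.
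\end{lemma}

\begin{proof}
We first show that $\psi(\Theta(f))=f(\xi)$ for $f\in\mSym$. Both sides are ring homomorphisms that kill all series of large order, and $G_{(k)}$ has lowest degree term $h_k$. So it is enough to show that $\psi(\GQ_{(k)})=G_{(k)}(\xi)$ for $k\geq1$. This is a standard computation with special Schubert classes; compare \cite{BR}.

Let $W$ be the variety of isotropic lines in $V$, with projections $p:\mathbb P(\cE)\to X$ and $\phi:\mathbb P(\cE)\to W$. Let $h:=1-[\cO_W(-1)]$. The pushforward formula for a projective bundle gives
\[
p_*\phi^*(h^{n-1+k})=\sum_{i=1}^n\frac{\xi_i^{n-1+k}}{\prod_{j\neq i}(\xi_i\ominus\xi_j)}=G_{(k)}(\xi),
\]
where the middle expression is simplified to a polynomial before substituting.

For $k\leq n$ let $\ell_k:=[\cO_{\mathbb P(A)}]\in K(W)$, where $A$ is isotropic of dimension $n+1-k$. Set $\ell_k:=0$ for $k>n$. The smooth variety $\phi^{-1}(\mathbb P(A))$ maps birationally onto a translate of $X^{(k)}$, which has rational singularities. Hence $p_*\phi^*(\ell_k)=\cO^{(k)}$.

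In the symplectic case $W=\mathbb P^{2n-1}$ and $h^{n-1+k}=\ell_k$, as needed. In the orthogonal case $W$ is a quadric, which meets $\mathbb P(A^\perp)\cong\mathbb P^n$ in a double hyperplane when $A$ is maximal isotropic. Thus $h^n=2\ell_1-\ell_2$ and $h^{n-1+k}=2\ell_k-\ell_{k+1}$. This matches the identity $\GQ_{(k)}=2\GP_{(k)}+\beta\GP_{(k+1)}$ from \eqref{GP-eq}.

Next, $[\cE]+[\cE^*]=2n$ in $K(X)$, so every symmetric function without constant term vanishes at $(\xi_1,\dots,\xi_n,\bar\xi_1,\dots,\bar\xi_n)$. It follows that
\[
(\antipode f)(\xi)=f(\bar\xi)=f(\xi)^*.
\]
Taking $f=s_\mu$ proves the first assertion. As $\Theta$ commutes with $\antipode$, we also get the second assertion on $\Theta(\mSym)=\mSym_Q$. It extends to $\mSym_P$ because $K(X)$ is torsion-free and, modulo series of large order, every element of $\mSym_P$ has a nonzero integer multiple in $\mSym_Q$.
\end{proof}

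Fix strict partitions $\lambda\subseteq\nu$ with $\nu_1\leq n$. Let $\partial X_\nu$ be the union of the Schubert varieties properly contained in $X_\nu$, and let $\cM$ be the ideal sheaf of $X^\lambda\cap\partial X_\nu$ in $X^\lambda\cap X_\nu$. The classes $[\cO_{X_\nu}(-\partial X_\nu)]$ are dual to the classes $\cO^\nu$ under the Euler pairing, and $\cO^\lambda\cdot[\cO_{X_\nu}(-\partial X_\nu)]=[\cM]$; see \cite[\S\S3--4]{BrionLectures}. Thus for $z\in K(X)$,
\begin{equation}\label{chi-eq}
\text{the coefficient of $\cO^\nu$ in $z\cdot\cO^\lambda$ is }\chi(X,z\cdot[\cM]).
\end{equation}

\subsection{Schur positivity}

We rely on the following theorem of Brion and Lakshmibai. The version here follows from theirs on translating by the longest element of the Weyl group.

\begin{theorem}[{\cite[Prop.~1]{BL}}]\label{BL-thm}
Let $\cL$ be a globally generated line bundle on $Y$. Let $Z$ be the intersection of one opposite Schubert variety with a union of Schubert varieties. Then $H^0(Y,\cL)\to H^0(Z,\cL)$ is surjective and $H^q(Z,\cL)=0$ for all $q>0$.
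\end{theorem}

For $a\in\ZZ^n$ let $\cL^a:=\bigotimes_i\cL_i^{a_i}$ and $\inv(a):=\#\{i<j:a_i<a_j\}$. Set $\delta:=(n-1,\dots,1,0)$.

\begin{lemma}\label{bott-lem}
Suppose $m\in\NN^n$. Then $H^q(Y,\cL^{m-\delta}\otimes\pi^*\cM)=0$ unless the entries of $m$ are distinct and $q=\inv(m)$.
\end{lemma}

\begin{proof}
If $m$ is strictly decreasing then $m-\delta$ is a partition, so $\cL^{m-\delta}$ is globally generated. The sheaf $\pi^*\cM$ is the ideal of $\pi^{-1}(X^\lambda\cap\partial X_\nu)$ in $\pi^{-1}(X^\lambda\cap X_\nu)$. Theorem~\ref{BL-thm} applies to both subvarieties, and the long exact sequence gives the vanishing for $q>0$.

In general we use Bott's theorem for the flag bundle $\pi$ \cite[\S4.1]{Weyman}. This says that $R\pi_*\cL^{m-\delta}=0$ if $m$ has a repeated entry. Otherwise $R\pi_*\cL^{m-\delta}\cong R\pi_*\cL^{m'-\delta}[-\inv(m)]$, where $m'$ is the decreasing rearrangement of $m$. The projection formula now reduces the lemma to the first case.
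\end{proof}

Let $\mu$ be a partition with at most $n$ parts and set $l:=\mu+\delta$. Choose vector spaces $U_1\subset\dots\subset U_n\subseteq U$ with $\dim(U/U_i)=l_i$. Let $\cK$ be the quotient of the bundle $\Hom(\cE_n,U)$ on $Y$ by the subbundle of maps that send $\cE_i$ into $U_i$ for all $i$. It has a filtration with quotients $\cL_i\otimes(U/U_i)\cong\cL_i^{\oplus l_i}$, and it is globally generated by the vector space $D:=\Hom(V,U)$.

Let $Z_\mu\subseteq Y$ be the zero scheme of the section of $\cK$ given by a general element of $D$. This is the construction of Kempf and Laksov \cite{KL}. We study it by the familiar method of combining a Koszul complex with Bott's theorem \cite{Weyman}.

\begin{theorem}\label{vanish-thm}
The sheaf $\cF:=\cL^\mu\otimes\pi^*\cM\otimes\cO_{Z_\mu}$ has $H^q(Y,\cF)=0$ for all $q>0$, and
\[
\dim H^0(Y,\cF)=\chi\bigl(X,\ s_\mu(y_1-1,\dots,y_n-1)\cdot[\cM]\bigr).
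\]
\end{theorem}

\begin{proof}
We first check that the Koszul complex with terms $C_k:=\bigwedge^k\cK^*\otimes\cL^\mu\otimes\pi^*\cM$ resolves $\cF$. Consider the same complex on $Y\times D$ for the tautological section of $\cK$. Locally on $Y$, this section is given by a subset of a system of linear coordinates on the fibers of $Y\times D\to Y$. The complex on $Y\times D$ is therefore exact in positive degrees. Its terms are flat over $D$, and its zeroth homology is flat over a dense open subset of $D$ by generic flatness. So it remains a resolution on restricting to a general fiber.

The bundle $\bigwedge^k\cK^*\otimes\cL^\mu$ has a filtration whose quotients are line bundles $\cL^{m-\delta}$ with
\[
0\leq m_i\leq l_i\quand\sum_i(l_i-m_i)=k.
\]
Suppose such an $m$ has distinct entries, and fix $i$. Every $j>i$ with $m_j>m_i$ has $m_i<m_j\leq l_j<l_i$, so there are at most $l_i-m_i$ such indices $j$. Hence $\inv(m)\leq k$. Lemma~\ref{bott-lem} now shows that $H^q(Y,C_k)=0$ for $q>k$. Breaking the resolution into short exact sequences gives $H^q(Y,\cF)=0$ for $q>0$.

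The resolution also shows that $[\cF]=[\cM]\cdot y^\mu\prod_i(1-y_i^{-1})^{l_i}=[\cM]\cdot y^{-\delta}\prod_i(y_i-1)^{l_i}$. By Weyl's character formula,
\[
\pi_*\Bigl(y^{-\delta}\prod_i(y_i-1)^{l_i}\Bigr)=\frac{\det\bigl[(y_j-1)^{l_i}\bigr]}{\prod_{i<j}(y_i-y_j)}=s_\mu(y_1-1,\dots,y_n-1).
\]
As $\dim H^0(Y,\cF)=\chi(Y,\cF)$, the theorem follows from the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(a)]
Write $\langle jp_{\nu/\lambda},s_\mu\rangle=c\,\beta^{|\nu/\lambda|-|\mu|}$ with $c\in\ZZ$. Since $\antipode(s_\mu)=(-1)^{|\mu|}s_{\mu^\top}$, equations \eqref{skew-eq} and \eqref{hall-eq} give
\[
c=\langle gp_{\nu/\lambda},s_{\mu^\top}\rangle\big|_{\beta=-1}=[gp_\nu,\GQ_\lambda\,\Theta(s_{\mu^\top})]\big|_{\beta=-1}.
\]
Take $V$ symplectic with $n\geq\max\{2,\nu_1,\ell(\mu)\}$. Then $c$ is the coefficient of $\cO^\nu$ in $\psi(\Theta(s_{\mu^\top}))\cdot\cO^\lambda$. By Lemma~\ref{psi-lem}, \eqref{chi-eq}, and Theorem~\ref{vanish-thm}, we conclude that $c=\dim H^0(Y,\cF)\geq0$. The same argument with $V$ orthogonal applies to $jq_{\nu/\lambda}$.
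\end{proof}

\subsection{Skew antipodes}

We deduce the rest of Theorem~\ref{thm2} from Brion's positivity theorem. For $w$ in the Weyl group, let $\cO_w,\cO^w\in K(Y)$ be the classes of the Schubert variety of dimension $\ell(w)$ and the opposite Schubert variety of codimension $\ell(w)$. Let $\cI_w$ and $\cI^w$ be the classes of the ideal sheaves of their boundaries, so that $\chi(\cI_v\cO^w)=\chi(\cO_v\cI^w)=\delta_{vw}$. Brion's theorem \cite{Brion} states that
\begin{equation}\label{brion-eq}
(-1)^{\ell(w)-\ell(u)-\ell(v)}\chi(\cO_w\cO^v\cI^u)\geq0.
\end{equation}
Let $N:=\dim Y$ and let $\varrho$ be the class of the line bundle whose square is $\omega_Y^{-1}$. Serre duality and the formula for the canonical sheaf of a Schubert variety give
\begin{equation}\label{serre-eq}
\chi(z)=(-1)^N\chi(z^*\varrho^{-2}),\qquad(\cO^u)^*=(-1)^{\ell(u)}\cI^u\varrho,\qquad(\cI_w)^*=(-1)^{N-\ell(w)}\cO_w\varrho;
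\end{equation}
see \cite[\S\S3--4]{BrionLectures}.

\begin{proof}[Proof of Theorem~\ref{thm2}(b)]
Write the coefficient of $gp_\mu$ in $jp_{\nu/\lambda}$ as $c\,\beta^{|\nu/\lambda|-|\mu|}$. By \eqref{skew-eq} we have $c=(-1)^{|\mu|}[gp_\nu,\GQ_\lambda\,\antipode(\GQ_\mu)]$ at $\beta=-1$.

Take $V$ symplectic with $n$ large. In $K(Y)$ we have $\cO^\lambda=\cO^u$, $\cO^\mu=\cO^v$, and $\cO^\nu=\cO^w$ for elements $u,v,w$ of lengths $|\lambda|,|\mu|,|\nu|$. Lemma~\ref{psi-lem} and \eqref{serre-eq} give
\[
c=(-1)^{\ell(v)}\chi\bigl(\cI_w\cO^u(\cO^v)^*\bigr)=(-1)^{\ell(w)-\ell(u)-\ell(v)}\chi(\cO_w\cI^u\cO^v),
\]
which is nonnegative by \eqref{brion-eq}. For $jq_{\nu/\lambda}$ we take $V$ orthogonal.
\end{proof}

\section{Hopf algebra isomorphisms}\label{iso-sect}

When $\beta=0$, Aguiar, Bergeron, and Sottile \cite{ABS} describe $\Theta$ by a quotient of two characters. We start with the $K$-theoretic version of this fact. Write $\ast$ for convolution, so that $\zeta_s$ has inverse $\zeta_s^{-1}=\zeta_s\circ\antipode$.

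\begin{lemma}\label{zeta-lem}
It holds that $\zeta_t\circ\Theta=\zeta_{\bar t}^{-1}\ast\zeta_t$.
\end{lemma}

\begin{proof}
Let $\eta$ be the continuous linear map that sends $L_{w_1\cdots w_n}$ to $t^n$ if $w$ is decreasing and to zero otherwise. For $n>0$, formula \eqref{L-eq} gives
\[
(\eta\ast\zeta_s)(L_w)=\begin{cases}t^{i-1}s^{n-i}(t\oplus s)&\text{if }w_1>\dots>w_i<\dots<w_n\text{ for some }i\in[n],\\0&\text{if $w$ has a peak.}\end{cases}
\]
Taking $s=\bar t$ shows that $\eta=\zeta_{\bar t}^{-1}$. Taking $s=t$ and using (K1) and (K2) shows that $\eta\ast\zeta_t=\zeta_t\circ\Theta$.
\end{proof}

Below, $\Theta_b$ denotes the specialization of $\Theta$ at $\beta=b$. The change of variables in the next proof also appears in Iwao's deformed power sums \cite{Iwao}.

\begin{proposition}\label{iso-prop}
Let $R=\ZZ[\gamma]$ for an indeterminate $\gamma$. Then $H_{2\gamma}\cong H_0$ for each $H$ in the top row of \eqref{diagram}.
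\end{proposition}

\begin{proof}
Work with power series over $R$ and set $\beta=2\gamma$. The series $\sigma(t):=t/(1+\gamma t)$ satisfies $\sigma(\bar t)=-\sigma(t)$. The substitution $\tau(f):=f(\sigma(x_1),\sigma(x_2),\dots)$ is a Hopf algebra automorphism of $\mQSym$ that preserves $\mSym$, and $\zeta_s\circ\tau=\zeta_{\sigma(s)}$. By Lemma~\ref{zeta-lem},
\[
\zeta_t\circ\tau\circ\Theta_0=\zeta_{-\sigma(t)}^{-1}\ast\zeta_{\sigma(t)}=\zeta_{\sigma(\bar t)}^{-1}\ast\zeta_{\sigma(t)}=\zeta_t\circ\Theta_{2\gamma}\circ\tau.
\]
Hence $\tau\circ\Theta_0=\Theta_{2\gamma}\circ\tau$.

For $b\in\{0,2\gamma\}$, the image $\Theta_b(\mQSym)$ is the completed span of the $K_\alpha$ at $\beta=b$. Similarly $\Theta_b(\mSym)$ is the completed span of the $\GQ_\lambda$, since each $Q_\lambda$ is an integer polynomial in the $Q_{(k)}$. Thus $\tau$ maps these two spans for $b=0$ onto those for $b=2\gamma$. The same is true over $\QQ[\gamma]$.

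The completed $R$-spans of the $\bar K_\alpha$ and of the $\GP_\lambda$ consist of the series in the corresponding completed $\QQ[\gamma]$-spans whose coefficients lie in $R$. This follows by induction on degree, because the lowest degree terms of each family span a direct summand of $\QSym$. So $\tau$ identifies these spans as well. Taking duals gives the four isomorphisms.
\end{proof}

The obstruction in the other direction comes from squaring modulo two.

\begin{lemma}\label{square-lem}
Let $A$ be $\Sym$ or $\QSym$. If $g\in A$ has no constant term then $\Theta_0(g)^2\in2\,\Theta_0(A)$.
\end{lemma}

\begin{proof}
Let $g^{[2]}:=g(x_1^2,x_2^2,\dots)$, so that $g^2\in g^{[2]}+2A$. The map $f\mapsto\Theta_0(f^{[2]})$ is a Hopf algebra morphism. By Lemma~\ref{zeta-lem}, its composition with $\zeta_t$ is $\zeta_{t^2}^{-1}\ast\zeta_{t^2}=\epsilon$. It is therefore the trivial morphism, and $\Theta_0(g^{[2]})=0$.
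\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
If $b=2c$, then we specialize $\gamma\mapsto c$ in Proposition~\ref{iso-prop}. Conversely, suppose $H_b\cong H_0$. After replacing $R$ by $R/2R$ we may assume that $2=0$, and we must show that $b=0$.

First let $H$ be $\MPeak_P$ or $\MSym_P$. The dual algebra $\Hom_R(H_0,R)$ is commutative, with a pseudobasis given by the classical functions $K_\alpha$ or $Q_\lambda$. By Lemma~\ref{square-lem}, every $f$ in this algebra with $f(1)=0$ has $f^2=0$. The same must then hold in $\Hom_R(H_b,R)$. Now $K_{(n)}$ and $\GQ_{(n)}$ both specialize to $t^n(2+\beta t)$ under $\zeta_t$, while the basis elements with two or more parts specialize to zero. It follows that the coefficient of $K_{(3)}$ in $K_{(1)}^2$ and the coefficient of $\GQ_{(3)}$ in $\GQ_{(1)}^2$ are both $\beta$. Thus $b=0$.

Next let $H$ be $\MSym_Q$ or $\MPeak_Q$. We claim that every element of $\ker\epsilon$ squares to zero in the abelianization of $H_0$. For $\MSym_Q$ this is Lemma~\ref{square-lem} again, since $H_0$ has the functions $Q_\lambda$ as a basis.

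For $\MPeak_Q$, define $q_n\in H_0$ by restricting $\zeta_t=\sum_nq_nt^n$ to the span of the classical $\bar K_\alpha$. The graded dual of $\QSym$ is generated by the coefficients of $\zeta_t$, and restriction is surjective by (K3). So the $q_n$ generate $H_0$. By \cite[Props.~4.17 and 4.29]{M} at $\beta=0$, we have $\Delta(q_n)=\sum_iq_i\otimes q_{n-i}$ and $\antipode(q_n)=(-1)^nq_n$. Hence $\sum_i(-1)^iq_iq_{2n-i}=0$ for $n>0$. In the abelianization this reads $q_n^2=0$, which proves the claim.

The claim must then hold for $H_b$. But $H_b$ maps onto the commutative Hopf algebra $(\MSym_Q)_b$, and Example~\ref{ex} shows that $gq_{(1)}^2=2\,gq_{(2)}+\beta\,gq_{(1)}$. As $gq_{(1)}$ is a basis element, we conclude again that $b=0$.
\end{proof}

\section{Open problems}\label{open-sect}

Together with \cite{M2}, our results settle all five conjectures in \cite[\S4.6]{M}. Some of the accompanying problems are not solved here. Theorem~\ref{vanish-thm} interprets the Schur coefficients of $jp_{\nu/\lambda}$ and $jq_{\nu/\lambda}$ as dimensions, but it does not give the combinatorial rule sought in \cite[Problem~4.40]{M}. One possible source for such a rule is a crystal structure on shifted reverse plane partitions, analogous to the one in \cite{Galashin}.

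We also do not prove Schur positivity for the two-parameter functions proposed in \cite[Problem~4.41]{M}. Our approach would require replacing the classes $y_i-1$ by $(y_i-1)/(\alpha+\beta y_i)$, and the Koszul complex in Theorem~\ref{vanish-thm} does not account for these denominators.

\begin{thebibliography}{99}

\bibitem{ABS} M. Aguiar, N. Bergeron, and F. Sottile, Combinatorial Hopf algebras and generalized Dehn--Sommerville relations, \emph{Compos. Math.} \textbf{142} (2006), 1--30.

\bibitem{Brion} M. Brion, Positivity in the Grothendieck group of complex flag varieties, \emph{J. Algebra} \textbf{258} (2002), 137--159.

\bibitem{BrionLectures} M. Brion, Lectures on the geometry of flag varieties, in \emph{Topics in Cohomological Studies of Algebraic Varieties}, Birkh\"auser, 2005, 33--85.

\bibitem{BL} M. Brion and V. Lakshmibai, A geometric approach to standard monomial theory, \emph{Represent. Theory} \textbf{7} (2003), 651--680; arXiv:math/0111054.

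\bibitem{BCMP} A. S. Buch, P.-E. Chaput, L. C. Mihalcea, and N. Perrin, Positivity of minuscule quantum $K$-theory, arXiv:2205.08630.

\bibitem{BR} A. S. Buch and V. Ravikumar, Pieri rules for the $K$-theory of cominuscule Grassmannians, \emph{J. Reine Angew. Math.} \textbf{668} (2012), 109--132.

\bibitem{Galashin} P. Galashin, A Littlewood--Richardson rule for dual stable Grothendieck polynomials, \emph{J. Combin. Theory Ser. A} \textbf{151} (2017), 23--35.

\bibitem{IN} T. Ikeda and H. Naruse, $K$-theoretic analogues of factorial Schur $P$- and $Q$-functions, \emph{Adv. Math.} \textbf{243} (2013), 22--66.

\bibitem{Iwao} S. Iwao, Neutral-fermionic presentation of the $K$-theoretic $Q$-function, arXiv:1904.02279.

\bibitem{KL} G. Kempf and D. Laksov, The determinantal formula of Schubert calculus, \emph{Acta Math.} \textbf{132} (1974), 153--162.

\bibitem{LP} T. Lam and P. Pylyavskyy, Combinatorial Hopf algebras and $K$-homology of Grassmannians, \emph{Int. Math. Res. Not.} (2007), rnm125.

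\bibitem{LM1} J. B. Lewis and E. Marberg, Enriched set-valued $P$-partitions and shifted stable Grothendieck polynomials, \emph{Math. Z.} \textbf{299} (2021), 1929--1972.

\bibitem{LM2} J. B. Lewis and E. Marberg, Combinatorial formulas for shifted dual stable Grothendieck polynomials, \emph{Forum Math. Sigma} \textbf{12} (2024); arXiv:2209.03551.

\bibitem{M} E. Marberg, Shifted combinatorial Hopf algebras from $K$-theory, \emph{Algebr. Comb.} \textbf{7} (2024), 1123--1156; arXiv:2211.01092.

\bibitem{M2} E. Marberg, Classical double Grothendieck transitions, arXiv:2512.19045.

\bibitem{NN} M. Nakagawa and H. Naruse, Universal factorial Schur $P,Q$-functions and their duals, arXiv:1812.03328.

\bibitem{Patrias} R. Patrias, Antipode formulas for some combinatorial Hopf algebras, \emph{Electron. J. Combin.} \textbf{23} (2016); arXiv:1501.00710.

\bibitem{Sagan} B. E. Sagan, Shifted tableaux, Schur $Q$-functions, and a conjecture of R. Stanley, \emph{J. Combin. Theory Ser. A} \textbf{45} (1987), 62--103.

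\bibitem{Stembridge} J. R. Stembridge, Enriched $P$-partitions, \emph{Trans. Amer. Math. Soc.} \textbf{349} (1997), 763--788.

\bibitem{Weyman} J. Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge University Press, 2003.

\bibitem{Worley} D. R. Worley, \emph{A theory of shifted Young tableaux}, Ph.D. thesis, MIT, 1984.

\end{thebibliography}
\end{document}
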